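\documentclass[12pt]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\epsilon}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\syn}{\operatorname{sc}}

\title[Sticky couplings of hypoelliptic diffusions]{Sticky couplings of kinetic Langevin and other hypoelliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two kinetic Langevin diffusions whose forces differ by $\eta$ can be coupled, without anticipating the noise, so that positions and velocities agree exactly with probability $1-O(\eta)$, uniformly in time. The order is optimal. The forces may be non-gradient and may have a bounded measurable part, and the result extends to chains of integrators. We derive variance bounds for estimators of transport coefficients, a coupling of splitting schemes that is stable in the step size, and time-uniform propagation of chaos for weak, bounded measurable interactions.
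\end{abstract}

\maketitle

\section{Introduction}

Consider two kinetic diffusions $Z_t=(X_t,V_t)$ and $\tilde Z_t=(\tilde X_t,\tilde V_t)$ in $\R^{2d}$,
\begin{alignat}{2}
dX_t&=V_t\,dt,\qquad& dV_t&=b(Z_t)\,dt+dB_t,\label{kin1}\\
d\tilde X_t&=\tilde V_t\,dt,\qquad& d\tilde V_t&=\big(b(\tilde Z_t)+\eta f(\tilde Z_t)\big)\,dt+d\tilde B_t,\label{kin2}
\end{alignat}
where $f$ is bounded and $\eta$ is small. The main example is Langevin dynamics, $b(x,v)=-\nabla U(x)-\gamma v$, with an external forcing. A coupling is \emph{co-adapted} if $B$ and $\tilde B$ are Brownian motions for one filtration to which both solutions are adapted. We ask whether some co-adapted coupling with $Z_0=\tilde Z_0$ satisfies
\begin{equation}\label{goal}
\sup_{t\ge0}\,P[Z_t\ne\tilde Z_t]\ \le\ C\eta .
\end{equation}
Such a coupling has to be \emph{sticky}: the forcing separates the copies whenever they meet, and yet they coincide most of the time.

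\smallskip
For non-degenerate noise, Eberle and Zimmer \cite{EZ} constructed couplings of this kind. Versions for Markov chains and for nonlinear equations appear in \cite{DEEGM,DEGS}. Darshan, Eberle and Stoltz \cite{DES} use sticky couplings to reduce the variance of estimators of transport coefficients. They leave open the hypoelliptic analogue of the underlying estimates, which they would need for splitting schemes of Langevin dynamics.

The known couplings for degenerate noise do not yield \eqref{goal}. The coupling of Eberle, Guillin and Zimmer \cite{EGZ}, and its refinement in \cite{Sch}, contract Wasserstein distances but do not provide exact meetings. Co-adapted couplings that meet exactly exist for Brownian motion with its iterated time integrals \cite{BCK,KP}, when both copies follow the same equation; their limitations are studied in \cite{BK}. For nonlinear forces, total variation bounds come from derivative formulas \cite{GW}, or from transformations of the noise on a whole time interval, which produce a meeting at one prescribed time \cite{CM,BCS}. Bou-Rabee, Cox and Schieven \cite{BCS} also show that the discrete sticky coupling of \cite{DEEGM}, applied to kinetic dynamics with step size $h$, loses a factor $1/h$.

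\smallskip
In this paper we prove \eqref{goal}. The difficulty is that every excursion of $V-\tilde V$ leaves an error in the positions, and removing this error requires separating the velocities again. The following rough count, which is not part of the proof, explains our solution. Excursions of height about $\rho$ occur at rate $\eta/\rho$ and leave a position error $\rho^3$. If this error is removed at relative speed $s$, the repair creates a new velocity mismatch $s$ and takes time $\rho^3/s$. Both must be much smaller than $\rho$ if the sum over all scales is to converge. Kinetic scaling would suggest $s=\rho$, which fails. We take $s=\rho^{6/5}$. Accordingly, we use reflection coupling \cite{LR} to drive the difference $(x,v)$ towards the curved surface $v=-x/|x|^{3/5}$, along which it slides to the origin in finite time under synchronous coupling.

Three tools are taken from earlier work. From \cite{EZ} we take the construction of a sticky coupling as a weak limit of mixtures of reflection and synchronous couplings, and its control by a one-dimensional process. From \cite{EGZ} we take reflection transversal to a surface, which is linear there, and the product of a concave distance with a Lyapunov weight. The implicitly defined time scale in Section \ref{sec:gauge} adapts Korobov's method of finite-time stabilization \cite{Ko,PEP}.

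\smallskip
\textbf{Outline:} Section \ref{sec:main} states the coupling theorem and three applications. Section \ref{sec:gauge} builds a gauge for the difference of the two processes. Section \ref{sec:proofs} contains the construction of the coupling and the proofs.

\section{Main results}\label{sec:main}

\subsection{Sticky couplings for degenerate noise}
We allow the noise to pass through several integrations. Let $z=(x,v)$ with $v\in\R^{d}$ and $x=(x_1,\dots,x_k)\in\R^{d_1}\times\dots\times\R^{d_k}$. Given surjective linear maps $J_l:\R^{d_{l-1}}\to\R^{d_l}$, where $d_0=d$, put
\[
Jv=(J_1v,0,\dots,0),\qquad Ax=(0,J_2x_1,\dots,J_kx_{k-1}),\qquad [z]=|v|+|x|^{2/(3k+2)}.
\]
The \emph{kinetic case} is $k=1$, $J_1=I$. Let $b$ be an $\R^d$-valued function with Lipschitz constant $L$, and let $\mathbf b(z)=(Ax+Jv,\,b(z))$. We require one of the following two conditions. Each comes with a weight $w\ge1$.

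\begin{ass}\label{A1}
There are a positive definite matrix $Q$ and $\kappa_0,R_0>0$ such that
\[
\langle Q(z-\tilde z),\mathbf b(z)-\mathbf b(\tilde z)\rangle\le-\kappa_0|z-\tilde z|^2\qquad\text{whenever }|z-\tilde z|\ge R_0 .
\]
In this case $w(z,\tilde z)=1+|z-\tilde z|$.
\end{ass}

\begin{ass}\label{A2}
There are a $C^2$ function $\V\ge1$ with compact sublevel sets and $\kappa_0,C_0>0$ such that
\[
|\nabla_v\V|\le C_0\sqrt\V\qquad\text{and}\qquad \mathbf b\cdot\nabla\V+\tfrac12\Delta_v\V\le C_0-\kappa_0\V .
\]
In this case $w(z,\tilde z)=\sqrt{\V(z)}+\sqrt{\V(\tilde z)}$.
\end{ass}

Assumption \ref{A1} implies Assumption \ref{A2} with $\V=1+\langle z,Qz\rangle$. We keep it because it gives dimension-free bounds.

We consider systems $Z=(Z^1,\dots,Z^N)$, $Z^i=(X^i,V^i)$, which solve
\begin{equation}\label{system}
dX^i_t=(AX^i_t+JV^i_t)\,dt,\qquad dV^i_t=\big(b(Z^i_t)+\beta^i_t(Z)\big)\,dt+dB^i_t .
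\end{equation}
Here $B=(B^1,\dots,B^N)$ is a Brownian motion in $\R^{Nd}$, and the $\beta^i$ are progressively measurable functionals of the path of $Z$ with $|\beta^i|\le M$. The constant $M$ need not be small. By Girsanov's theorem, \eqref{system} has a weak solution for each initial law, and it is unique in law. A second system $\tilde Z$ is defined in the same way by functionals $\tilde\beta^i$ with $|\tilde\beta^i|\le M$. For a coupling of the two systems we set
\begin{align*}
q_i(t)&=E\big[w(Z^i_t,\tilde Z^i_t)\,;\ Z^i_t\ne\tilde Z^i_t\big],\\
m_i(t)&=E\big[\,|\beta^i_t(Z)-\tilde\beta^i_t(\tilde Z)|\;w(Z^i_t,\tilde Z^i_t)\,;\ Z^i_t=\tilde Z^i_t\big].
\end{align*}
Thus $q_i(t)\ge P[Z_t^i\ne\tilde Z_t^i]$, and $m_i$ records the difference of the forces only while the $i$-th components agree.

\begin{thm}[Hypoelliptic sticky coupling]\label{thm:main}
Let Assumption \ref{A1} or \ref{A2} hold, and prescribe a law for $(Z_0,\tilde Z_0)$ with $E[w(Z_0^i,\tilde Z_0^i)^2]<\infty$ for all $i$. Then there is a co-adapted coupling such that for all $i$ and all $t>0$,
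\begin{equation}\label{main}
\begin{split}
q_i(t)\ \le\ &Ce^{-ct}\,E\Big[w(Z^i_0,\tilde Z^i_0)\,\min\big(1,\,t^{-2/3}[Z^i_0-\tilde Z^i_0]\big)\Big]\\
&+\ C\int_0^t\frac{e^{-c(t-s)}}{(t-s)^{2/3}}\;m_i(s)\,ds .
\end{split}
\end{equation}
The constants $C,c>0$ depend only on $L$, $M$, the maps $J_l$ and the data in the assumption. In the kinetic case under Assumption \ref{A1}, they depend only on $L,M,\kappa_0,R_0$ and the operator norms of $Q$ and $Q^{-1}$.
\end{thm}

The next statement contains \eqref{goal}.

\begin{cor}\label{cor}
In the setting of Theorem \ref{thm:main}, let $N=1$, $\beta_t=g(Z_t)$ and $\tilde\beta_t=(g+\eta f)(\tilde Z_t)$, where $g,f$ are measurable, $|g|+|f|\le M$ and $\eta\in[0,1]$. For initial values $z,\tilde z$ and all $t>0$,
\[
P[Z_t\ne\tilde Z_t]\ \le\ q_1(t)\ \le\ Ce^{-ct}\,w(z,\tilde z)\min\big(1,t^{-2/3}[z-\tilde z]\big)+C\eta\,w(z,z).
\]
\end{cor}

\begin{example}[Langevin dynamics]\label{ex}
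Let $b=-\nabla U(x)-\gamma v$, where $\gamma>0$ is arbitrary, $\nabla U$ is Lipschitz and $x\cdot\nabla U(x)\ge c|x|^2-C$. Then Assumption \ref{A2} holds with
\[
\V=\mathrm{const}+U(x)+\tfrac12|v|^2+\tfrac\gamma2\,x\cdot v+\tfrac{\gamma^2}4|x|^2 .
\]
If $b=-\kappa x-\gamma v$ with $\kappa,\gamma>0$, then Assumption \ref{A1} holds, and $Q$ is obtained from a $2\times2$ Lyapunov equation. Hence for forces $-\kappa x-\gamma v+g(x,v)$ with $g$ bounded and measurable, the constants do not depend on $d$.
\end{example}

\begin{rem}[Optimality and scope]
For $b=-x-v$ and a constant unit vector $f$, the invariant measures of \eqref{kin1} and \eqref{kin2} are translates of one Gaussian by $(\eta f,0)$. Their total variation distance is of order $\eta$, so no coupling improves the order in \eqref{goal}.

By Brunovsk\'y's normal form \cite{Br}, an equation $dZ=(\mathcal AZ+\Sigma\, b(Z))\,dt+\Sigma\,dB$ with degenerate noise, $\Sigma$ injective and $(\mathcal A,\Sigma)$ satisfying Kalman's rank condition, takes our form after a linear change of coordinates. It is essential that the drifts differ only in the directions of the noise. If the two position equations differed by a non-zero constant, then $X-\tilde X$ would have non-zero derivative at every meeting time, and these times would be isolated.
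\end{rem}

\subsection{Transport coefficients and splitting schemes}
For smooth forces, the distance between the laws at a fixed time can also be estimated through gradient bounds such as those in \cite{GW}. Variance reduction uses more, namely a single coupling that works at all times and preserves the Markov property of each copy.

\begin{thm}\label{thm:var}
Consider the coupling of Corollary \ref{cor} under Assumption \ref{A2}, with $z=\tilde z$ and $\eta>0$. The two dynamics have unique invariant probability measures $\pi$ and $\tilde\pi$. For bounded measurable $\phi$ let
\[
\chi_\eta=\frac{\tilde\pi(\phi)-\pi(\phi)}\eta,\qquad \hat\chi_T=\frac1{\eta T}\int_0^T\big(\phi(\tilde Z_t)-\phi(Z_t)\big)\,dt .
\]
Then there is a constant $C$, independent of $\eta$ and $T$, such that
\[
|E\hat\chi_T-\chi_\eta|\le\frac CT\qquad\text{and}\qquad\operatorname{Var}\hat\chi_T\le\frac C{\eta T}.
\]
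\end{thm}

These are the orders obtained for elliptic dynamics in \cite{DES}. The corresponding orders for the standard estimator are $1/(\eta T)$ and $1/(\eta^2T)$.

We next turn to discrete time. In the kinetic case let $b=-\kappa x-\gamma v$ with $\kappa,\gamma>0$, and write $\mathbf b(z)=\mathcal Az$. Alternating a kick by an additional force $g(x)$ with the exact linear dynamics gives the splitting scheme
\begin{equation}\label{scheme}
Z^h_{n+1}=e^{h\mathcal A}\big(X^h_n,\ V^h_n+h\,g(X^h_n)\big)+\xi_{n+1},
\end{equation}
where the $\xi_n$ are independent copies of $\int_0^he^{(h-s)\mathcal A}(0,dB_s)$. Let $\tilde Z^h$ be the scheme with $g+\eta f$ in place of $g$.

\begin{thm}\label{thm:scheme}
Let $g$ be bounded and Lipschitz, and let $f$ be bounded and measurable. There are $h_0,C,c>0$, depending only on $\kappa,\gamma,\|f\|_\infty,\|g\|_\infty$ and $\operatorname{Lip}(g)$, with the following property. For $h\le h_0$, $\eta\in[0,1]$ and any initial values $z,\tilde z$, the two schemes have a co-adapted coupling such that
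\[
P[Z^h_n\ne\tilde Z^h_n]\ \le\ Ce^{-cnh}\,(1+|z-\tilde z|)\,1_{z\ne\tilde z}+C\eta\qquad\text{for all }n .
\]
In particular, their invariant measures are within $C\eta$ in total variation.
\end{thm}

\subsection{Vlasov--Fokker--Planck equations}
Let $g(z)$ and $\Lambda(z,z')$ be bounded and measurable. The particle system and the nonlinear process are the cases
\begin{align}
\beta^i_t&=g(Z^i_t)+\frac1N\sum_{j=1}^N\Lambda(Z^i_t,Z^j_t),\label{particles}\\
\beta_t&=g(\bar Z_t)+\int\Lambda(\bar Z_t,z')\,\mu_t(dz'),\qquad\mu_t=\operatorname{Law}(\bar Z_t),\label{nonlinear}
\end{align}
of \eqref{system}. Time-uniform coupling estimates are known for Lipschitz interactions \cite{BGM,GLM,Sch}. Bounded or singular kernels are treated on finite time intervals in \cite{JW,HZZ}. We obtain time-uniform estimates with no continuity or gradient structure. This is possible because \eqref{main} is linear in $m_i$.

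\begin{thm}\label{thm:vfp}
Let Assumption \ref{A1} hold. There are $\Lambda_0,C,c>0$, independent of $N$, such that the following holds if $\|\Lambda\|_\infty\le\Lambda_0$.
\begin{enumerate}
\item[(a)] For every initial law, \eqref{nonlinear} has a solution, unique in law. Two solutions whose initial laws have finite second moments satisfy
\[
\|\mu_t-\tilde\mu_t\|_{TV}\le Ce^{-ct}\big(1+\mathcal W^1(\mu_0,\tilde\mu_0)\big),
\]
where $\mathcal W^1$ is the $L^1$ Wasserstein distance.
\item[(b)] The system \eqref{particles} with initial law $\mu_0^{\otimes N}$ has a co-adapted coupling with $N$ independent copies $\bar Z^i$ of the nonlinear process such that
\[
\sup_{t\ge0}P[Z^i_t\ne\bar Z^i_t]\le C\,\|\Lambda\|_\infty\,N^{-1/2}\qquad\text{for all }i .
\]
\item[(c)] Two copies of \eqref{particles} started at $(z^i)$ and $(\tilde z^i)$ have a co-adapted coupling with $P[Z_t\ne\tilde Z_t]\le CNe^{-ct}(1+\max_i|z^i-\tilde z^i|)$.
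\end{enumerate}
In the kinetic case the constants do not depend on $d$.
\end{thm}

\subsection{Outlook}
Our coupling is a weak limit, and we do not prove that it is unique or jointly Markovian. We have not optimized the rate $c$; by \cite{BCS}, Markovian couplings cannot always attain the true decay rate. The coupling in Theorem \ref{thm:scheme} is obtained by observing a continuous-time coupling on a grid. A directly implementable version, and the treatment of other splittings, would be useful in practice.

\section{A gauge for the difference process}\label{sec:gauge}

In this section, which is deterministic, $z=(x,v)$ stands for the difference of two states. We construct a function $r(z)$ that is almost linear in the direction in which the noise will be reflected, and that decreases quickly where the coupling will be synchronous. Constants $C,c$ may change from line to line. They never depend on the regularization parameter $\eps$, and in the kinetic case they do not depend on $d$.

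\subsection{A linear feedback}
Let $H$ multiply the block $x_l$ by $l$. For $\lambda>0$,
\begin{equation}\label{scaling}
\lambda^{-H}A=\lambda^{-1}A\lambda^{-H},\qquad\lambda^{-H}J=\lambda^{-1}J .
\end{equation}
Put $E(t)=e^{-tA}JJ^Te^{-tA^T}$ and $\Gamma=\int_0^\infty e^{-t}E(t)\,dt$. The $l$-th block of $e^{-tA}J$ is $(-t)^{l-1}J_l\cdots J_1/(l-1)!$. Since the $J_l$ are surjective, $\Gamma$ is positive definite. Define
\[
K=J^T\Gamma^{-1},\qquad(y,y')_\Gamma=y^T\Gamma^{-1}y',\qquad\|y\|^2=(y,y)_\Gamma .
\]
In the kinetic case, $A=0$ and $H=\Gamma=K=I$.

\begin{lem}\label{lem:gram}
For all $y$, we have $(y,(A-JK)y)_\Gamma\le-\frac12\|y\|^2$ and $(y,Hy)_\Gamma\ge\frac12\|y\|^2$.
\end{lem}

\begin{proof}
Integrating the derivative of $e^{-t}E(t)$ gives $A\Gamma+\Gamma A^T=JJ^T-\Gamma$. Hence
\[
(A-JK)\Gamma+\Gamma(A-JK)^T=-JJ^T-\Gamma\le-\Gamma .
\]
The formula for the blocks gives $HE+EH=2E+tE'$. Integration by parts yields $H\Gamma+\Gamma H=\int_0^\infty(1+t)e^{-t}E(t)\,dt\ge\Gamma$. Evaluate both inequalities at $\Gamma^{-1}y$.
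\end{proof}

\subsection{A state-dependent time scale}
Fix a smooth function $\varphi$ with $0\le\varphi'\le1$ and $\varphi(s)=s^+$ for $|s|\ge\log2$. For $\xi,\zeta>0$ define a smoothed maximum and minimum by
\[
\xi\sqcup\zeta=\xi\exp\varphi(\log(\zeta/\xi)),\qquad\xi\sqcap\zeta=\xi\zeta/(\xi\sqcup\zeta).
\]
Both are non-decreasing in each argument. They agree with the maximum and the minimum if $\zeta/\xi\notin(1/2,2)$, and they are always within a factor $2$ of them. If an argument vanishes, $\sqcup$ is the usual maximum. For $0<\eps<a\le1$ let
\[
\ell(\xi,\zeta)=\Big(\big((\xi\sqcup a\zeta^{6/5})\sqcup\eps\big)\sqcap a\Big)^{3/2}.
\]
The following properties follow from the definition, with absolute constants.
\begin{enumerate}
\item[(L1)] $\ell\le1$, and $\ell$ is comparable to $\min\big(\max(\xi,a\zeta^{6/5},\eps),a\big)^{3/2}$.
\item[(L2)] $\ell$ is non-decreasing in $\xi$. The first and second derivatives of $\log\ell$ with respect to $(\log\xi,\log\zeta)$ are bounded.
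\item[(L3)] $\ell(\|y\|,|v|)$ is smooth in $(y,v)$. It is locally independent of $v$ outside
\[
\mathcal S=\big\{(y,v):\ 0<|v|\le2,\ \|y\|\le2a|v|^{6/5}\big\}.
\]
\end{enumerate}
By Lemma \ref{lem:gram}, $\|\lambda^{-H}x\|$ is non-increasing in $\lambda$. Therefore the equation
\begin{equation}\label{implicit}
\lambda=\ell\big(\|\lambda^{-H}x\|,\,|v|\big)
\end{equation}
has a unique solution $\lambda=\lambda(z)\in(0,1]$, and it is smooth in $z$ by the implicit function theorem. With a constant $\alpha\ge1$ we set
\begin{equation}\label{gauge}
y=\lambda^{-H}x,\qquad u=v+Ky,\qquad r=|u|+\alpha\|y\| .
\end{equation}
In the kinetic case and between the two cutoffs, $\{u=0\}$ is the surface $v=-x/|x|^{3/5}$ from the introduction. The dependence of $\ell$ on $v$ prevents $\lambda$ from being too small when the positions are close but the velocities are not.

\subsection{Estimates for the gauge}
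Let $\T=(Ax+Jv)\cdot\nabla_x$, and let $\partial_e$ be the derivative in $v$ along a fixed unit vector $e$. The functions $y$ and $u$ are smooth. Derivatives of $r$ are defined by the chain rule, where the derivatives of a norm at the origin are set to zero. Put
\[
j(r)=r^{-4/5}+r .
\]
It will be crucial that $j$ is integrable at zero.

\begin{lem}\label{lem:gauge}
There are $\theta,a\in(0,1]$ and $\alpha\ge1$ such that for all $\eps\in(0,a)$ and all $z$:
\begin{enumerate}
\item[(i)] $c|z|\le r\le C([z]+|x|)$.
\item[(ii)] $|\nabla_vr|\le2$. If $u\ne0$ and $e=u/|u|$, then $\partial_er\ge1/2$ and $\partial_e^2r\le Cr^{-4/5}$.
\item[(iii)] $\T r\le C\min\big(j(r),\,\eps^{-3/2}r\big)$.
\item[(iv)] If $|u|\le4\theta\|y\|$, then $\T r\le0$. If moreover $r\ge\eps$, then
\[
\T r+2\,(L|z|+2M)\ \le\ -c\,(r^{-1/2}+r).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Until $a$ is fixed, constants do not depend on it. As $\lambda\le1$, we have $|x|\le|y|$. Together with $v=u-Ky$ this gives $|z|\le Cr$. Since $\min(a|v|^{6/5},a)\le|v|$, (L1) now implies
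\begin{equation}\label{lamup}
\lambda\le C\min(r,a)^{3/2}\qquad\text{if }r\ge\eps .
\end{equation}

\emph{Transport.} Let $y\ne0$, and let $\vartheta=\partial\log\ell/\partial\log\xi\in[0,C]$. By \eqref{scaling} and \eqref{implicit},
\begin{equation}\label{Ty}
\T y=\lambda^{-1}\big((A-JK)y+Ju\big)-\vartheta\,\frac{\T\|y\|}{\|y\|}\,Hy .
\end{equation}
Taking the inner product with $y/\|y\|$, we find
\begin{equation}\label{Tnorm}
\Big(1+\vartheta\,\frac{(y,Hy)_\Gamma}{\|y\|^2}\Big)\,\T\|y\|=\frac{(y,(A-JK)y+Ju)_\Gamma}{\lambda\|y\|}.
\end{equation}
The bracket lies in $[1,C]$ by Lemma \ref{lem:gram}. Thus \eqref{Ty} and \eqref{Tnorm} give
\begin{equation}\label{Tbound}
|\T y|+|\T u|\le C(\|y\|+|u|)/\lambda .
\end{equation}
This also holds at $y=0$, where $\T y=Ju/\lambda$.

Choose $\theta$ so that $|u|\le4\theta\|y\|$ implies $\|Ju\|\le\|y\|/4$. In this region, \eqref{Tnorm} and Lemma \ref{lem:gram} give $\T\|y\|\le-c\|y\|/\lambda$, while $\T|u|\le C\|y\|/\lambda$ by \eqref{Tbound}. We can therefore fix $\alpha$, independently of $a$, such that
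\begin{equation}\label{cone}
\T r\le-c\,r/\lambda\qquad\text{if }|u|\le4\theta\|y\| .
\end{equation}
If also $r\ge\eps$, then \eqref{lamup} yields
\[
\T r\le-c\,r\min(r,a)^{-3/2}\le-\tfrac c3\big(r^{-1/2}+a^{-3/2}r+a^{-1/2}\big).
\]
Since $|z|\le Cr$, this proves (iv) for all sufficiently small $a$.

\emph{Velocity derivatives.} If $(y,v)\notin\mathcal S$, then $\lambda$ and $y$ are locally constant in $v$, by (L3) and uniqueness in \eqref{implicit}. Then (ii) holds with $\partial_er=1$ and $\partial_e^2r=0$.

Now let $(y,v)\in\mathcal S$. Write \eqref{implicit} as $\omega=\Theta(\omega,v)$, where $\omega=\log\lambda$ and $\Theta(\omega,v)=\log\ell(\|e^{-\omega H}x\|,|v|)$. For $x\ne0$ the first two derivatives of $\omega\mapsto\log\|e^{-\omega H}x\|$ are bounded, and for $x=0$ the function $\Theta$ does not depend on $\omega$. Hence (L2) gives $\partial_\omega\Theta\le0$ and
\[
|\partial_\omega^m\partial_e^n\Theta|\le C|v|^{-n}\qquad\text{for }1\le m+n\le2
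\]
and every unit vector $e$. Implicit differentiation yields $|\partial_e^n\omega|\le C|v|^{-n}$ for $n=1,2$. Consequently,
\begin{equation}\label{dy}
|\partial_ey|\le C\,\frac{\|y\|}{|v|}\le Ca,\qquad|\partial_e^2y|\le C\,\frac{\|y\|}{|v|^2}.
\end{equation}
Fix $a$ so small that (iv) holds and that, on $\mathcal S$,
\[
|Ky|\le|v|/2\qquad\text{and}\qquad|K\partial_ey|+\alpha\|\partial_ey\|\le1/2 .
\]
Then $|\nabla_vr|\le2$, $|u|\ge|v|/2$ and $r\le C|v|$ on $\mathcal S$. Take $e=u/|u|$. Since $\partial_eu=e+K\partial_ey$, we get $\partial_er\ge1/2$. Moreover, the component of $\partial_eu$ orthogonal to $u$ has length at most $|K\partial_ey|$. So by \eqref{dy},
\[
\partial_e^2r\le C|\partial_e^2y|+\frac{|K\partial_ey|^2}{|u|}+\alpha\,\frac{\|\partial_ey\|^2}{\|y\|}\,1_{y\ne0}\le C\,\frac{\|y\|}{|v|^2}\le C|v|^{-4/5}\le Cr^{-4/5}.
\]
This proves (ii).

\emph{Remaining bounds.} Constants may now depend on $a$. Since $r\le C\max(|v|,\|y\|)$, (L1) gives $\lambda\ge c\min(r,1)^{9/5}$, and also $\lambda\ge c\eps^{3/2}$. By \eqref{Tbound} we have $\T r\le Cr/\lambda$, and (iii) follows. Finally,
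\[
|x|\ge\lambda^k|y|\ge c\min(\|y\|,1)^{3k/2}\|y\| ,
\]
so that $\|y\|\le C(|x|^{2/(3k+2)}+|x|)$. This completes (i).
\end{proof}

\section{Construction of the coupling and proofs of the main results}\label{sec:proofs}

We first construct approximate couplings, assuming that $\beta$ and $\tilde\beta$ are Lipschitz in the path for the supremum norm. The estimates will not involve their Lipschitz constants. The coupling of Theorem \ref{thm:main} is then obtained as a limit.

With $u$ and $y$ as in \eqref{gauge}, define the functions
\[
\rc=\sin\Big(\frac\pi2\min\Big\{1,\Big(\frac{|u|}{\theta\|y\|+\eps^2}-1\Big)^+\Big\}\Big),\qquad\syn=\sqrt{1-\rc^2}
\]
of $z$. Both are locally Lipschitz, because $\syn$ is the cosine of the same angle. Let $e=u/|u|$, with an arbitrary fixed unit vector in its place if $u=0$. Take independent $d$-dimensional Brownian motions $B^{i,1},B^{i,2}$, $1\le i\le N$, and drive the two systems by
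\begin{equation}\label{coupling}
dB^i=\rc\,dB^{i,1}+\syn\,dB^{i,2},\qquad d\tilde B^i=\rc\,(I-2ee^T)\,dB^{i,1}+\syn\,dB^{i,2},
\end{equation}
where the coefficients are evaluated at $Z^i_t-\tilde Z^i_t$. As $\rc=0$ for $|u|\le\eps^2$, the joint equation has locally Lipschitz coefficients of linear growth, and hence a global strong solution. By L\'evy's theorem, $B$ and $\tilde B$ are Brownian motions in $\R^{Nd}$.

Fix $i$ and drop it from the notation. Write $z_t=Z_t-\tilde Z_t=(x_t,v_t)$, $r_t=r(z_t)$ and $w_t=w(Z_t,\tilde Z_t)$. Then
\[
dx_t=(Ax_t+Jv_t)\,dt,\qquad dv_t=\Delta_t\,dt+2\rc\,e\,dW_t ,
\]
where $W=\int e\cdot dB^{i,1}$ is a real Brownian motion and
\[
|\Delta_t|\le L|z_t|+|\beta_t-\tilde\beta_t|\le L|z_t|+2M .
\]
The next lemma reduces the problem to one dimension. The difference of the forces enters only near zero, through
\[
\Xi_t=\big(|\beta_t-\tilde\beta_t|+\sqrt\eps\big)\,1_{r_t<\eps}.
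\]

\begin{lem}\label{lem:radial}
For small $\eps$ we have $dr_t=\mathfrak a_t\,dt+\sigma_t\,dW_t$, where $\rc\le\sigma_t\le4\rc$ and
\begin{equation}\label{radial}
\mathfrak a_t\ \le\ C_1\,j(r_t)\,\sigma_t^2-c_1\,(r_t^{-1/2}+r_t)\,1_{r_t\ge\eps}+C_1\,\Xi_t .
\end{equation}
If $r_t\le\eps^2$, then $\sigma_t=0$ and the first term is read as zero.
\end{lem}

\begin{proof}
The diffusion coefficient of $u(z_t)$ vanishes near $u=0$. That of $y(z_t)$ is locally bounded by a multiple of $|y|$, since $\partial_ey=-(\partial_e\log\lambda)Hy$. Apply It\^o's formula to $(|u|^2+\delta)^{1/2}+\alpha(\|y\|^2+\delta)^{1/2}$ and let $\delta\downarrow0$. By dominated convergence, and with our convention on derivatives,
\[
\mathfrak a=\T r+\nabla_vr\cdot\Delta+2\rc^2\,\partial_e^2r,\qquad\sigma=2\rc\,\partial_er .
\]
Lemma \ref{lem:gauge}(ii) gives the bounds on $\sigma$, and $\mathfrak a\le\T r+2|\Delta|+Cj(r)\sigma^2$. Note that $|\Delta|\le C\Xi$ on $\{r<\eps\}$. There are three cases.

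If $\rc=1$, then $\sigma\ge1$, and $\T r+2|\Delta|+r^{-1/2}+r\le Cj(r)$ by Lemma \ref{lem:gauge}(i),(iii).

If $\rc<1$ and $\theta\|y\|\ge\eps^2$, then $|u|\le4\theta\|y\|$, and Lemma \ref{lem:gauge}(iv) applies.

If $\rc<1$ and $\theta\|y\|<\eps^2$, then $r\le C\eps^2<\eps$, and $\T r\le C\sqrt\eps\le C\Xi$ by Lemma \ref{lem:gauge}(iii).

In each case \eqref{radial} follows.
\end{proof}

We now turn \eqref{radial} into a bound at a fixed time. Let $\psi(s)=1-((1-s)^+)^3$. On $[0,\infty)$ this function is $C^2$, concave and non-decreasing. It equals $1$ for $s\ge1$, and $\psi'\le3$.

\begin{lem}\label{lem:fixed}
For small $\eps$, all $\tau\in[\sqrt\eps,1]$ and all $T>0$,
\begin{equation}\label{fixed}
\begin{split}
E\Big[w_T\,\psi\big(c\,\tau^{-2/3}\min(1,|z_T|)\big)\Big]\ \le\ &Ce^{-cT}E\big[w_0\min(1,T^{-2/3}[z_0])\big]\\
&+C\int_0^T\frac{e^{-c(T-s)}}{(T-s)^{2/3}}\,E[\Xi_sw_s]\,ds ,
\end{split}
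\end{equation}
with constants independent of $\eps$, $\tau$ and $T$.
\end{lem}

\begin{proof}
\emph{The weight.} Let $\hat w=(1+\langle z_t,Qz_t\rangle)^{1/2}$ under Assumption \ref{A1}, and $\hat w=w_t$ under Assumption \ref{A2}. In both cases $\hat w\ge1$ is comparable to $w_t$, and its gradients in $V$ and $\tilde V$ are bounded. By It\^o's formula its drift is at most $C-c\hat w$. Under Assumption \ref{A1} this bound is dimension-free, because the noise in $z_t$ has rank one. Since $\hat w\to\infty$ as $|z_t|\to\infty$, there is $R_1$ such that the drift of $\hat w$ is at most $C1_{|z_t|\le R_1}-c\hat w$. Furthermore, by \eqref{coupling},
\[
d\langle r,\hat w\rangle_t=\sigma_t\rc\;e\cdot(\nabla_V\hat w-\nabla_{\tilde V}\hat w)\,dt\le C_2\,\sigma_t^2\,dt .
\]

\emph{The concave function.} Define
\[
F(r)=\int_0^r\exp\Big(-2\int_0^s\big(C_1j(s')+C_2\big)\,ds'\Big)\,ds .
\]
This function is increasing, concave and bounded, with $F'(0)=1$ and $F''=-2(C_1j+C_2)F'$. By Lemma \ref{lem:gauge}(i),
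\begin{equation}\label{Fbounds}
c\min(1,|z|)\le F(r(z))\le C\min(1,[z]).
\end{equation}
It\^o's formula applies to $F(r_t)$, because $F$ is $C^1$, is $C^2$ away from zero, and $\sigma_t$ vanishes when $r_t$ is near zero.

Let $G=1+\delta\hat w$ with $\delta\in(0,1]$. Let $\Psi(t,\rho)\ge0$ be $C^{1,2}$, and non-decreasing and concave in $\rho$. In the drift of $\Psi(t,F(r_t))\,G_t$, the term containing $F''$ absorbs both the first term in \eqref{radial} and the covariation with $G$. Hence this drift is at most
\begin{equation}\label{master}
G\Big(\partial_t\Psi+\partial_\rho\Psi\,\big(C_1\Xi-c_1F'(r)(r^{-1/2}+r)1_{r\ge\eps}\big)\Big)+\delta\,\Psi\,\big(C1_{|z|\le R_1}-c\hat w\big).
\end{equation}
We use two choices of $\Psi$. In both, the process is non-negative, so we may take expectations by localization and Fatou's lemma.

\emph{Long times.} Take $\Psi=\rho$. On $\{|z|\le R_1\}$ the gauge $r$ is bounded, so $F'(r)\,r\ge cF(r)$ there. Fix $\delta$ so small that the term $\delta CF(r)1_{|z|\le R_1}$ is absorbed when $r\ge\eps$. When $r<\eps$, this term is at most $C\eps\le C\Xi$. As $\hat w\ge G/2$, the expression \eqref{master} is at most $-cF(r)G+C\Xi G$. Therefore
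\begin{equation}\label{long}
E[F(r_t)G_t]\le e^{-ct}E[F(r_0)G_0]+C\int_0^te^{-c(t-s)}E[\Xi_sG_s]\,ds .
\end{equation}

\emph{The last unit of time.} Let $T_0=(T-1)^+$. For $t\in[T_0,T]$ put
\[
s_t=T+\tau-t\in[\tau,2],\qquad\varrho_t=c_2\,s_t^{2/3},\qquad\Psi(t,\rho)=\psi(\rho/\varrho_t),
\]
with $0<c_2\le F(1)/2$. Then $\partial_t\Psi=\frac{2\rho}{3s_t}\,\partial_\rho\Psi$, and $\partial_\rho\Psi$ vanishes unless $F(r)<\varrho_t$. If $F(r)<\varrho_t$, then $r\le1$, and so $r\le\varrho_t/F'(1)$. In that case
\[
c_1F'(r)\,r^{-1/2}\ \ge\ c_1F'(1)^{3/2}\varrho_t^{-1/2}\ =\ c_1\Big(\frac{F'(1)}{c_2}\Big)^{3/2}\frac{\varrho_t}{s_t}\ \ge\ \frac{2F(r)}{3s_t},
\]
once $c_2$ is small enough. Thus $\partial_t\Psi$ is absorbed in \eqref{master} when $r\ge\eps$. When $r<\eps$, we have $F(r)/s_t\le\eps/\tau\le\Xi$. Since $\partial_\rho\Psi\le3/\varrho_t$, the drift is at most
\[
C\,\Psi G+C\,(T-t)^{-2/3}\,\Xi\,G .
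\]
It follows that
\[
E\big[\psi(F(r_T)/\varrho_T)\,G_T\big]\le C\,E\big[\psi(F(r_{T_0})/\varrho_{T_0})\,G_{T_0}\big]+C\int_{T_0}^T\frac{E[\Xi_sG_s]}{(T-s)^{2/3}}\,ds .
\]
For $T\le1$ we use $\varrho_0\ge c_2T^{2/3}$ and $\psi(s)\le\min(1,3s)$. For $T>1$ we use $\varrho_{T_0}\ge c_2$ and then \eqref{long} at time $T_0$. Since $G_t$ is comparable to $w_t$, \eqref{Fbounds} gives \eqref{fixed} in both cases, after $c$ is decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Approximation.} Let $P^0$ be the law of \eqref{system} with $\beta=0$ and the given law of $Z_0$. Elementary processes whose coefficients are Lipschitz functions of finitely many past values are dense among the square-integrable progressive processes. After projecting each component onto the ball of radius $M$, we obtain Lipschitz functionals $\beta^{(n)}$, with components bounded by $M$, which converge to $\beta$ in $L^2(dt\otimes P^0)$ on every bounded time interval. Passing to a subsequence, we also have $\beta^{(n)}_s\to\beta_s$ in $P^0$-probability for almost every $s$.

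The Girsanov densities converge in $P^0$-probability. By Scheff\'e's lemma, the laws of the corresponding solutions converge to that of $Z$ in total variation on every bounded time interval. We approximate $\tilde\beta$ in the same way.

Let $(Z^{(n)},\tilde Z^{(n)})$ be the coupling \eqref{coupling} for these functionals, with $\eps=\eps_n\to0$ and the prescribed initial law. Its two marginals converge, so the sequence is tight. Along a subsequence it converges weakly to a coupling $(Z,\tilde Z)$ of the two given systems.

We need the following consequence of convergence in total variation. Let $\Phi_n$ and $\tilde\Phi_n$ be measurable functionals of the path on a bounded interval, with values in a Euclidean space. Suppose that they converge to $\Phi$ and $\tilde\Phi$ in probability under the laws of $Z$ and $\tilde Z$, respectively. Then
\begin{equation}\label{joint}
\big(Z^{(n)},\tilde Z^{(n)},\Phi_n(Z^{(n)}),\tilde\Phi_n(\tilde Z^{(n)})\big)\ \Longrightarrow\ \big(Z,\tilde Z,\Phi(Z),\tilde\Phi(\tilde Z)\big).
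\end{equation}
Indeed, given $\delta>0$, choose a continuous $\Phi'$ with $P[|\Phi-\Phi'|(Z)>\delta]<\delta$. Convergence in total variation gives $P[|\Phi_n-\Phi'|(Z^{(n)})>2\delta]<2\delta$ for large $n$. The same applies to $\tilde\Phi$, and \eqref{joint} holds for fixed continuous functionals.

\emph{Co-adaptedness.} The driving noise is the functional
\[
B^i_t=V^i_t-V^i_0-\int_0^t\big(b(Z^i_s)+\beta^i_s(Z)\big)\,ds
\]
of the path, and the functionals formed with $\beta^{(n)}$ converge to it in probability. In the $n$-th coupling, the increment of the noise over $[s,t]$ is independent of both paths up to time $s$. By \eqref{joint} this persists in the limit, and likewise for $\tilde B$. So $B$ and $\tilde B$ are Brownian motions for the filtration of $(Z,\tilde Z)$.

\emph{The estimate.} Fix $i$, $T$ and $\tau$, and apply \eqref{fixed} to the $n$-th coupling. Let $\delta\in(0,1)$. For large $n$ we have $\{r<\eps_n\}\subset\{|z|\le\delta\}$. The variables $w_s1_{|z_s|\le1}$ are bounded in $L^2$, uniformly in $n$ and $s\le T$. Under Assumption \ref{A1} they are bounded by $2$. Under Assumption \ref{A2} the claim holds because the drift of $\V$ along either process is bounded above by a constant.

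The set $\{|z|\le\delta\}$ is closed. Hence \eqref{joint} and uniform integrability give, for almost every $s$,
\[
\limsup_{n\to\infty}E^{(n)}[\Xi_sw_s]\le E\big[|\beta^i_s(Z)-\tilde\beta^i_s(\tilde Z)|\,w_s\,;\ |z_s|\le\delta\big].
\]
The right side decreases to $m_i(s)$ as $\delta\downarrow0$. By the reverse Fatou lemma, the upper limit of the right side of \eqref{fixed} is at most the right side of \eqref{main}.

The left side of \eqref{fixed} is the expectation of a non-negative continuous function that does not depend on $n$. It is therefore lower semicontinuous under weak convergence. Finally, as $\tau\downarrow0$, this function increases to $w_T1_{z_T\ne0}$, which proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $\{Z_s=\tilde Z_s\}$ the terms with $g$ cancel, so $m_1(s)\le\eta M\,E[w(Z_s,Z_s)]$. Under Assumption \ref{A1} this expectation equals $1$. Under Assumption \ref{A2} it is at most $Cw(z,z)$, since $\sqrt{\V(Z_s)}$ has drift at most $C-c\sqrt{\V(Z_s)}$. Insert this in \eqref{main}.
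\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $P_t$ and $\tilde P_t$ be the two semigroups. We let them act on functions with the norm $\|\phi\|_*=\sup|\phi|/\sqrt\V$, for which they are uniformly bounded. Corollary \ref{cor} with equal forces gives
\[
|P_t\phi(z)-P_t\phi(z')|\le Ce^{-ct}\,\|\phi\|_*\,w(z,z').
\]
Integrating $z'$ against $P_s(z,\cdot)$ shows that $P_t(z,\cdot)$ is Cauchy in the dual norm. Its limit $\pi$ does not depend on $z$, and is therefore the unique invariant probability measure. The operator $S_t=P_t-\pi$ has norm at most $Ce^{-ct}$. The same holds for $\tilde S_t=\tilde P_t-\tilde\pi$, uniformly in $\eta$.

Corollary \ref{cor} with equal initial values gives $\|\tilde P_t-P_t\|_*\le C\eta$. Letting $t\to\infty$ gives the same bound for $\tilde\pi-\pi$, and hence $\|\tilde S_t-S_t\|_*\le C\eta$. The identity
\[
\tilde S_{2t}-S_{2t}=\tilde S_t(\tilde S_t-S_t)+(\tilde S_t-S_t)S_t
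\]
improves this to $\|\tilde S_t-S_t\|_*\le C\eta e^{-ct}$, with a smaller $c$. The bias equals $(\eta T)^{-1}\int_0^T(\tilde S_t-S_t)\phi(z)\,dt$, so the first claim follows.

Let $D_t=\phi(\tilde Z_t)-\phi(Z_t)$. By co-adaptedness and uniqueness in law, each copy is Markov for the joint filtration $(\mathcal F_t)$. Thus for $s\le t$,
\begin{align*}
\big|E[D_t|\mathcal F_s]-\eta\chi_\eta\big|&=\big|\tilde S_{t-s}\phi(\tilde Z_s)-S_{t-s}\phi(Z_s)\big|\\
&\le Ce^{-c(t-s)}\big(\eta+1_{Z_s\ne\tilde Z_s}\big)\,w(Z_s,\tilde Z_s).
\end{align*}
By Corollary \ref{cor}, the expectation of the right side is at most $C\eta e^{-c(t-s)}$. As $D_s$ is bounded, we obtain $|\operatorname{Cov}(D_s,D_t)|\le C\eta e^{-c(t-s)}$. Integration over $s$ and $t$ gives the variance bound.
\end{proof}

In the last two applications, $m_i$ depends on the disagreement itself. Put $q=\max_iq_i$.

\begin{lem}\label{lem:gronwall}
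There are $\delta_0,C'>0$, depending only on the constants $C,c$ in \eqref{main}, with the following property. If the coupling of Theorem \ref{thm:main} satisfies
\[
m_i(s)\le m_0+\delta_0\sup\nolimits_{(s-1)^+\le s'\le s}q(s')\qquad\text{for all }i\text{ and }s,
\]
with a constant $m_0\ge0$, then $q(t)\le C'(e^{-ct/2}q(0)+m_0)$ for all $t\ge0$.
\end{lem}

\begin{proof}
We may assume $m_0>0$. The $m_i$ are locally bounded, and by \eqref{main} so is $q$. Let $p(t)=e^{-ct/2}q(0)+m_0$ and $S=\sup_{t\le T}q(t)/p(t)<\infty$. For $s-1\le s'\le s\le t$ we have $p(s')\le e^{c/2}e^{c(t-s)/2}p(t)$. With $I_0=\int_0^\infty s^{-2/3}e^{-cs/2}\,ds$, \eqref{main} therefore gives
\[
S\le1+C(1+I_0)+Ce^{c/2}I_0\,\delta_0\,S .
\]
Take $\delta_0=(2Ce^{c/2}I_0)^{-1}$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scheme}]
We replace each kick by a bounded force acting during the step. Regard $\mathcal A$ as a $2\times2$ matrix acting on each coordinate pair, so that $e^{-s\mathcal A}(0,1)=(-s+O(s^2),\,1+O(s))$. We look for $\varphi_h(s)=a_0+a_1s/h$ with
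\[
\int_0^he^{-s\mathcal A}(0,1)\,\varphi_h(s)\,ds=(0,h).
\]
After division by $-h^2$ and $h$, the two components converge, as $h\to0$, to the equations $a_0/2+a_1/3=0$ and $a_0+a_1/2=1$. These have the unique solution $(4,-6)$. So for small $h\le1$ there is a solution with $|\varphi_h|\le5$ on $[0,h]$.

For $t\in[nh,(n+1)h)$ put $\beta_t=\varphi_h(t-nh)\,g(X_{nh})$, and define $\tilde\beta$ in the same way with $g+\eta f$. By variation of constants, the solutions of \eqref{system} observed at the times $nh$ are the two schemes \eqref{scheme}. Apply Theorem \ref{thm:main} under Assumption \ref{A1}, see Example \ref{ex}. On $\{Z_s=\tilde Z_s\}$, with $s\in[nh,(n+1)h)$, we have $|X_{nh}-\tilde X_{nh}|\le\int_{nh}^s|V_{s'}-\tilde V_{s'}|\,ds'$. Since $E|V_{s'}-\tilde V_{s'}|\le q(s')$,
\[
m_1(s)\le5\eta\|f\|_\infty+5\operatorname{Lip}(g)\,h\,\sup\nolimits_{nh\le s'\le s}q(s').
\]
For small $h$, Lemma \ref{lem:gronwall} gives the stated bound. For the last assertion, truncate this bound at $1$, integrate the initial values against the invariant measures, and let $n\to\infty$.
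\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vfp}]
We use Theorem \ref{thm:main} with $M=\|g\|_\infty+1$, and take $\Lambda_0\le\min(1,\delta_0/2)$. When two components agree, their weight is $1$ and the terms with $g$ cancel.

(a) Given a measurable flow $(\nu_t)$ of probability measures, solve \eqref{nonlinear} with $\nu_t$ in place of $\mu_t$ and initial law $\mu_0$. Map $(\nu_t)$ to the flow of marginals of this solution. For two flows, couple the solutions with equal initial values. Then $m_1(s)\le2\Lambda_0\|\nu_s-\tilde\nu_s\|_{TV}$. By \eqref{main}, after decreasing $\Lambda_0$, the map is a strict contraction for the complete metric $\sup_t\|\nu_t-\tilde\nu_t\|_{TV}$. This proves existence and uniqueness.

For two nonlinear solutions we have $m_1(s)\le2\Lambda_0\|\mu_s-\tilde\mu_s\|_{TV}\le2\Lambda_0\,q(s)$. Start from an optimal coupling for $\mathcal W^1(\mu_0,\tilde\mu_0)$ and apply Lemma \ref{lem:gronwall}.

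(b) Start with $Z_0=\bar Z_0$. On $\{Z^i_s=\bar Z^i_s\}$, the $i$-th forces differ by at most
\[
\frac{2\|\Lambda\|_\infty}N\sum_{j}1_{Z^j_s\ne\bar Z^j_s}+\bigg|\frac1N\sum_j\Big(\Lambda(\bar Z^i_s,\bar Z^j_s)-\int\Lambda(\bar Z^i_s,z')\,\mu_s(dz')\Big)\bigg| .
\]
Given $\bar Z^i_s$, the terms with $j\ne i$ in the second sum are independent and centered. Hence
\[
m_i(s)\le2\Lambda_0\,q(s)+3\|\Lambda\|_\infty N^{-1/2}.
\]
Apply Lemma \ref{lem:gronwall} with $q(0)=0$.

(c) Here $m_i(s)\le2\Lambda_0\,q(s)$. Apply Lemma \ref{lem:gronwall} with $m_0=0$ and sum over $i$.
\end{proof}

\end{document}
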